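\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lz}{\mathsf{z}}
\newcommand{\wh}{\widehat}
\newcommand{\ext}{{\textstyle\bigwedge^2}}

\newtheorem{theo}{\textsc{Theorem}}[section]
\newtheorem{prop}[theo]{\textsc{Proposition}}
\newtheorem{lem}[theo]{\textsc{Lemma}}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{theorem}{\textsc{Theorem}}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of weak mixing for i.e.t.'s \& translation flows]{Weak mixing of interval exchange transformations \& translation flows: an elementary proof of the dimension estimate}
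\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible permutation of $d$ letters, other than a rotation. Avila and Leguil proved that the interval exchange transformation $f([\lambda],\pi)$ is weakly mixing outside a set of parameters $[\lambda]\in\mathbb{P}_+^{d-1}$ of positive Hausdorff codimension, and that the same is true of translation flows in genus at least two. We derive both results directly from the combinatorics of Rauzy induction. The proof uses no Lyapunov exponent, no invariant measure in parameter space and no earlier exclusion or large deviations theorem. Their role is taken by one explicit family of loops in the Rauzy diagram and two counting arguments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An \textit{interval exchange transformation} (i.e.t.) cuts an interval into $d>1$ pieces and translates them so that they appear in a new order. We write it $f(\lambda,\pi)$, where $\lambda$ lists the lengths of the pieces and the permutation $\pi$ gives the two orders. Only the projective class of $\lambda$ matters, and we identify $\mathbb{P}_+^{d-1}$ with the open simplex $\Delta:=\{\lambda\in\R_+^d,\ \sum_\alpha\lambda_\alpha=1\}$.

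A \textit{translation flow} is the straight-line flow on a translation surface. It can be represented as the special flow over some $f(\lambda,\pi)$ under a roof which takes a constant value $h_\alpha>0$ on each piece. The vector $h$ lies in a subspace $H(\pi)\subset\R^d$ of dimension $2g$, where $g$ is the genus of the surface.

These systems preserve Lebesgue measure. They are typically uniquely ergodic, by the theorem of Masur \cite{Ma} and Veech \cite{V1}, and they are never mixing, as Katok showed \cite{Ka}. Between ergodicity and mixing lies \textit{weak mixing}, the absence of non-constant measurable eigenfunctions. It fails for every i.e.t.\ whose permutation is a rotation, and for every translation flow in genus one. Its prevalence was established by Katok and Stepin \cite{KS} for three intervals and by Veech \cite{V2} for an infinite family of permutations. The general case is due to Avila and Forni.

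\begin{theorem}[Theorems A and B, Avila--Forni \cite{AF}]
If $\pi$ is irreducible and not a rotation, then $f(\lambda,\pi)$ is weakly mixing for almost every $\lambda$. In each stratum of genus $g\geq2$, almost every translation flow is weakly mixing.
\end{theorem}

Avila and Leguil then showed that the exceptional sets are small in the sense of Hausdorff dimension. The purpose of this paper is to give a simpler proof of their two theorems.

\begin{theoalph}[Avila--Leguil \cite{AL}]\label{thA}
Let $\pi$ be an irreducible permutation of $d$ letters, other than a rotation. Then
$$\HD\{\lambda\in\Delta,\ f(\lambda,\pi)\text{ is not weakly mixing}\}<d-1.$$
\end{theoalph}

\begin{theoalph}[Avila--Leguil \cite{AL}]\label{thB}
Let $\pi$ be an irreducible permutation of $d$ letters, of genus $g\geq2$.\footnote{This hypothesis is left implicit in the introduction of \cite{AL}. It is necessary, as recalled above.} The pairs $(h,\lambda)\in(H(\pi)\cap\R_+^d)\times\Delta$ whose flow is not weakly mixing form a set of Hausdorff dimension less than $2g+d-1$.
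\end{theoalph}

The proof in \cite{AL} rests on four earlier works. It takes the positivity of the second Lyapunov exponent from Forni \cite{F} (see also \cite{AV}), the inductive exclusion estimate from \cite{AF}, the exponential tails of return times from Avila, Gou\"ezel and Yoccoz \cite{AGY}, and three theorems on large deviations and dimension from Avila and Delecroix \cite{AD}. The quantitative strengthening by Avila, Forni and Safaee \cite{AFS} builds on the same scheme, and the extensions of \cite{AF} to other systems \cite{S,AAFHS} also go through a second positive exponent. Two other routes are known. Arana-Herrera, Chaika and Forni \cite{ACF} obtain weak mixing in almost every direction without the probabilistic exclusion, using the measure rigidity theorems of Eskin, Mirzakhani and Mohammadi. For the permutations treated by Veech, the codimension is at least $1/2$ by \cite{AAEKMU}.

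None of these results is used below. Apart from textbook material, we only assume the algebraic and combinatorial properties of Rauzy induction listed in Subsection \ref{ssRauzy}. In particular the theorem of Avila and Forni is reproved along the way. As in \cite{AL}, the codimension we obtain is not explicit.

Several ideas are borrowed, although their proofs are included. Following lines under the cocycle, and Lemma \ref{lemjump}, come from \cite{AF}. Lemma \ref{lemVeech} is Veech's criterion \cite{V2}, and Lemma \ref{lemKer} is due to Kerckhoff \cite{Ke}. Lemma \ref{lemdense} is a weak form of results in \cite{AMY,GR}, proved by a classical argument on transvections (cf.\ \cite[\S4.4]{D}). Together with Lemma \ref{lemrank}, it plays the part of twisting and pinching in \cite{AV}. Our markers form a Schottky set in the spirit of \cite{AMS,BMSS}. The stack of Subsection \ref{ssdrift} is a simplified variant of Gou\"ezel's pivotal times \cite{G}, which P\'eneau \cite{P} adapted to products of independent matrices. Counting integer corrections, as in Subsection \ref{ssjumps}, is the idea of the Erd\H{o}s--Kahane argument (see \cite{BS}). Lemma \ref{lemcover} is close to the covering arguments of \cite{AD}, and the passage from one roof to all roofs follows \cite{AL}.

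\section{Outline}

Rauzy induction attaches to $\lambda$ a path in a finite graph. We cut this path into \textit{blocks}, each ending with a loop from a fixed finite set of \textit{markers}, and we let $A_1,A_2,\dots$ be the integer matrices of the blocks. If $t$ is an eigenvalue for the roof $h$ (with $h=(1,\dots,1)$ in the case of an i.e.t.), Veech's criterion says that $A_n\cdots A_1th$ approaches $\Z^d$. We then get lines $J_n=A_nJ_{n-1}-c_n$, with $c_n\in\Z^d$, which all pass near the origin. We must show that this is exponentially unlikely.

The main point is that lines drift away from the origin while $c_n=0$. The distance from $0$ to $v+\R h$ is $|h\wedge v|/|h|$, so we want areas to grow faster than lengths. A symplectic matrix in dimension at least four expands some area as much as it expands any length, up to a constant. A marker does much better: it contains $k$ turns of each of two commuting twists, so it multiplies most areas by about $k^2$ and lengths by at most $O(k)$. The drift follows if successive markers are in general position with respect to what lies between them. When two markers are not, we discard both and treat them as part of the surrounding path. The discarded pairs do not cross, so their probabilities multiply and a union bound shows that many markers remain.

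A \textit{jump} $c_n\neq0$ requires a very large matrix $A_n$. Outside an exponentially small set, only $e^{\epsilon m}$ sequences $(c_1,\dots,c_m)$ can therefore occur, with $\epsilon$ as small as we like. A second union bound, over these sequences, completes the exclusion.

At stage $m$ we have then removed from $\Delta$ at most $e^{Cm}$ simplices, and what is left has measure $O(e^{-\kappa m})$. Counting the cubes of a fine grid turns this into a bound on the dimension. The same count deals with non-recurrent parameters and with flows.

\section{Background}

\subsection{Notation}
We write $\R_+=(0,\infty)$ and $\one=(1,\dots,1)$, and $(e_\alpha)$ for the canonical basis of $\R^d$. Vectors and bivectors carry the Euclidean norm $|\cdot|$, and linear maps the operator norm $\|\cdot\|$. For $B\in\mathrm{GL}(d,\R)$, we let $B^*$ be its transpose and $\|B\|_0:=\max(\|B\|,\|B^{-1}\|)$. The distance from the origin to an affine line $J$ is denoted by $\|J\|$. Thus
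\begin{equation}\label{eqline}
\|v+\R h\|=\frac{|h\wedge v|}{|h|},\qquad \|BJ\|\geq\frac{\|J\|}{\|B\|_0}.
\end{equation}

\subsection{Bivectors}
Let $H$ be a Euclidean space of dimension $2g\geq4$ with a symplectic form $\omega$. We denote by $\wh G$ the action of a linear map $G$ on $\ext H$. There is $c_0>0$ such that
\begin{equation}\label{eqsympl}
\|\wh G\|\geq c_0\|G\|,\qquad G\in\Sp(H).
\end{equation}
Indeed, for a norm which makes a symplectic basis orthonormal, the singular values of $G$ come in reciprocal pairs, so the second largest is at least $1$.

Recall that $\ext H=V\oplus V_0$, where $V=\ker\omega$ is an irreducible representation of $\Sp(H)$ and $V_0$ is a line of fixed vectors \cite[Theorem 17.5]{FH}. Since $g\geq2$, neither the form $\omega$ nor a generator of $V_0$ is decomposable.

\begin{lem}\label{lemgeneral}
Let $\Gamma\subset\Sp(H)$ be Zariski dense, and let $u\in\ext H$ and $\xi\in\ext H^*$ be nonzero and decomposable. For every $\eta\in(0,1)$ there are $G_1,\dots,G_s\in\Gamma$ and $\varepsilon>0$ with the following property. Given a decomposable $x\in\ext H$ and $G\in\Sp(H)$, each of the inequalities
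$$|\xi(\wh G_ax)|\geq\varepsilon|x|,\qquad|\wh G\wh G_au|\geq\varepsilon\|\wh G\|$$
fails for at most $\eta s$ indices $a$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the space of polynomial functions of degree at most $2$ on $\Sp(H)$. Let $D=\dim\mathcal P$ and $s\geq D/\eta$. We choose $G_1,\dots,G_s\in\Gamma$ one after the other, so that the evaluations at any $D$ of them are linearly independent on $\mathcal P$. To do so, take for each set of fewer than $D$ points already chosen a nonzero element of $\mathcal P$ vanishing on it. The product of these functions is nonzero, because $\Sp(H)$ is an irreducible variety, and we take the next point of $\Gamma$ outside its zero set.

Fix a set $S$ of $D$ indices. An element of $\mathcal P$ vanishing at all $G_a$, $a\in S$, is zero. Hence the common kernel of the forms $\xi\circ\wh G_a$, $a\in S$, is that of the whole orbit of $\xi$. It is invariant and does not contain $V$, so it lies in $V_0$. By compactness, $\max_{a\in S}|\xi(\wh G_ax)|\geq\varepsilon|x|$ for all decomposable $x$, if $\varepsilon$ is small.

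Likewise the vectors $\wh G_au$, $a\in S$, span the same space as the orbit of $u$, and this space contains $V$. So $\max_{a\in S}|\wh G\wh G_au|$ is at least a constant times $\|\wh G|_V\|$. The last norm is at least $1$, since $\det\wh G|_V=1$, and is therefore comparable to $\|\wh G\|$.

One $\varepsilon$ serves for the finitely many sets $S$. Each inequality then fails for fewer than $D$ indices.
\end{proof}

\subsection{Simplices \& Hausdorff dimension}
A set which can be covered by $O(\rho^{-t})$ cubes of side $\rho$, along a sequence $\rho\to0$, has Hausdorff dimension at most $t$. Our covers come from the next lemma.

\begin{lem}\label{lemcover}
Let $Y$ be obtained by removing $N$ open simplices from $\Delta$. For $0<\rho<1$, the set $Y$ is covered by at most $C_d\,(\mathrm{Leb}(Y)+(N+1)\rho)\,\rho^{-(d-1)}$ cubes of side $\rho$, where $C_d$ depends only on $d$.
\end{lem}

\begin{proof}
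Take a grid of mesh $\rho$ in the hyperplane of $\Delta$. At most $O(\mathrm{Leb}(Y)\rho^{-(d-1)})$ of its cubes are contained in $Y$. Any other cube meeting $Y$ meets the boundary of $\Delta$ or of a removed simplex, and each of these $N+1$ boundaries meets $O(\rho^{-(d-2)})$ cubes.
\end{proof}

\section{Interval exchange transformations and Rauzy induction}

\subsection{Interval exchange transformations}
A permutation $\pi$ is a pair of orderings of an alphabet of $d$ letters, written as a top row and a bottom row. The map $f=f(\lambda,\pi)$ cuts $I=[0,\sum\lambda_\alpha)$ into intervals $I_\alpha$ of length $\lambda_\alpha$, arranged in the top order, and translates them into the bottom order. We always assume $\pi$ \textit{irreducible}: for $0<k<d$, the first $k$ letters of the two rows do not form the same set. It is a \textit{rotation} if its rows are $XY$ and $YX$ for two words $X,Y$.

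Define an antisymmetric matrix $\Omega=\Omega_\pi$ by
$$\Omega_{\alpha\beta}:=1_{\{\beta\text{ precedes }\alpha\text{ in the bottom row}\}}-1_{\{\beta\text{ precedes }\alpha\text{ in the top row}\}}.$$
Its image is $H=H(\pi)$, of dimension $2g$. It carries the symplectic form $\omega(\Omega a,h):=\langle a,h\rangle$. We set $H_+:=H\cap\R_+^d$ and $\Lambda:=H\cap\Z^d$.

Let $\la$ and $\lz$ be the first letters of the top and bottom rows. Let $X$ be the set of letters preceding $\lz$ in the top row, and $Y$ the set of those preceding $\la$ in the bottom row. Then
\begin{equation}\label{eqcolumns}
\Omega e_\lz=\one_X,\qquad\Omega e_\la=-\one_Y.
\end{equation}
These two vectors are independent, since $\la\in X\setminus Y$ and $\lz\in Y\setminus X$.

\begin{lem}\label{lemgenus}
If $g=1$ and $\one\in H$, then $\pi$ is a rotation.
\end{lem}

\begin{proof}
Here $\one_X$ and $\one_Y$ span $H$. Looking at the coordinates $\la$ and $\lz$ gives $\one=\one_X+\one_Y$, so $X$ and $Y$ partition the alphabet. Each column of $\Omega$ is constant on $X$ and on $Y$, and the diagonal is zero. Hence $\Omega$ vanishes on $X\times X$ and on $Y\times Y$. This means that $X$ and $Y$ are each ordered in the same way in both rows, which therefore read $XY$ and $YX$.
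\end{proof}

\subsection{Rauzy induction}\label{ssRauzy}
Suppose that the letters $\alpha,\beta$ which end the two rows satisfy $\lambda_\alpha>\lambda_\beta$. We say that $\alpha$ \textit{wins} and $\beta$ \textit{loses}. One step of the induction \cite{R} replaces $\lambda_\alpha$ by $\lambda_\alpha-\lambda_\beta$ and, in the row ending with $\beta$, moves $\beta$ to the place just after $\alpha$. The \textit{Rauzy diagram} has as vertices the permutations reachable from $\pi$, and as arrows the two possible steps from each vertex.

The arrow just described has matrix $\Id+e_\beta e_\alpha^*$, which adds the coordinate of the winner to that of the loser. Paths are concatenated from left to right, and their matrices are defined by $B_{\gamma\gamma'}=B_{\gamma'}B_\gamma$. Thus $B_\gamma\in\mathrm{SL}(d,\Z)$ and $B_\gamma\geq\Id$ entrywise. We use the following classical facts, in which $\gamma$ is a path from $\pi$ to $\pi'$. For (R1)--(R3), see \cite{Via} and \cite[\S1.2]{MMY}. For (R4), see \cite[\S5]{V2}.

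\begin{enumerate}
\item[(R1)] The induction of $(\lambda,\pi)$ begins with $\gamma$ if and only if $\lambda=B_\gamma^*\lambda'$ with $\lambda'\in\R_+^d$. In that case $f(\lambda',\pi')$ is the first-return map of $f$ to $I'=[0,\sum\lambda'_\alpha)$, with return times $q=B_\gamma\one$. The intervals $f^j(I'_\alpha)$, $0\leq j<q_\alpha$, partition $I$. For given $\alpha$, exactly $(B_\gamma)_{\alpha\beta}$ of them are contained in $I_\beta$.
\item[(R2)] The diagram is strongly connected. At each vertex there is a loop whose matrix has positive entries; in particular every letter ends a row at some vertex. Some vertex is \textit{standard}, which means that each row ends with the first letter of the other.
\item[(R3)] $B_\gamma\Omega_\pi B_\gamma^*=\Omega_{\pi'}$. Hence $B_\gamma$ maps $H(\pi)$ symplectically onto $H(\pi')$.
\item[(R4)] Each vertex carries a finite set $\Upsilon(\pi)\subset\Z^d$ spanning $H(\pi)^\perp$, such that $B_\gamma^*\Upsilon(\pi')=\Upsilon(\pi)$ and $\langle\one,b\rangle\in\{0,\pm1\}$ for all $b\in\Upsilon(\pi)$.
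\end{enumerate}

From now on $\pi$ is fixed, and a \textit{loop} is a path from $\pi$ to $\pi$.

\subsection{Twists}
For $a\in\R^d$, let $N_ah:=\langle a,h\rangle\,\Omega a$. Note that $N_a^2=0$. Let $\gamma$ be a path from $\pi$ to a vertex $\pi'$ where $\alpha$ ends a row. If $\alpha$ keeps winning, it beats in turn each letter which follows it in the other row, and we are back at $\pi'$. This cycle $\theta$ is the \textit{twist} of $\alpha$. Its matrix is $\Id\pm\Omega_{\pi'}e_\alpha e_\alpha^*$, so (R3) gives
\begin{equation}\label{eqtwist}
B_{\gamma\theta^k}=B_\gamma(\Id\pm kN_a),\qquad a=B_\gamma^*e_\alpha.
\end{equation}
The vector $a$ is row $\alpha$ of $B_\gamma$. Along the path, this row changes only when $\alpha$ loses.

\begin{lem}\label{lemdense}
The restrictions to $H$ of the matrices of loops are Zariski dense in $\Sp(H)$.
\end{lem}

\begin{proof}
They form a semigroup, so their Zariski closure is a group. Let $\mathfrak g$ be its Lie algebra. Apply \eqref{eqtwist} to a shortest path leading to a vertex where $\alpha$ ends a row, and then return to $\pi$. Here $a=e_\alpha$, and we obtain $N_{e_\alpha}|_H\in\mathfrak g$ for every $\alpha$.

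Put $x_\alpha:=\Omega e_\alpha$ and $x\cdot y:=\omega(x,\cdot)y+\omega(y,\cdot)x$. The maps $x_\alpha\cdot x_\beta$ span $\mathfrak{sp}(H)$. On $H$ we have $x_\alpha\cdot x_\alpha=2N_{e_\alpha}$ and
$$[N_{e_\zeta},x_\alpha\cdot x_\beta]=\Omega_{\zeta\alpha}\,x_\zeta\cdot x_\beta+\Omega_{\zeta\beta}\,x_\alpha\cdot x_\zeta.$$
Join $\beta$ and $\zeta$ by an edge when $\Omega_{\zeta\beta}\neq0$. For such an edge, the case $\alpha=\beta$ gives $x_\zeta\cdot x_\beta\in\mathfrak g$. The general case then shows that $x_\alpha\cdot x_\beta\in\mathfrak g$ implies $x_\alpha\cdot x_\zeta\in\mathfrak g$.

This graph is connected. Otherwise, the letters which precede all letters outside the component of $\la$ would be the same in both rows, contradicting irreducibility. So $\mathfrak g=\mathfrak{sp}(H)$, and the lemma follows since $\Sp(H)$ is connected.
\end{proof}

\begin{lem}\label{lemrank}
If $g\geq2$, there are loops $\vartheta_k$, $k\geq0$, with matrices $B+kE$, where $B,E$ do not depend on $k$ and $E|_H$ has rank two.
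\end{lem}

\begin{proof}
By going to a standard vertex and back, we may assume that $\pi$ is standard. As $\dim H>2$, there is a letter $\alpha$ such that $\Omega e_\alpha,\Omega e_\la,\Omega e_\lz$ are independent. Let $\lz$ win until $\alpha$ ends the bottom row. So far $\alpha$ has not lost, and $\la$ has lost once, to $\lz$. Now make $k$ twists of $\alpha$, follow a shortest path to a vertex where $\la$ ends a row, make $k$ twists of $\la$, and return to $\pi$.

By \eqref{eqtwist}, the matrix of this loop is $B(\Id\pm kN_b)(\Id\pm kN_a)$, with $a=e_\alpha$ and $b=e_\la+e_\lz$. By \eqref{eqcolumns} we have $\langle a,\Omega b\rangle=-1+1=0$, so $N_bN_a=0$. Thus $E=B(\pm N_a\pm N_b)$. It has rank two on $H$ because $\Omega a$ and $\Omega b$ are independent.
\end{proof}

\subsection{Recurrence, bounded distortion and fast decay}
For $q\in\R_+^d$ and a path $\gamma$, set
$$P_q(\gamma):=\prod_\alpha\frac{q_\alpha}{(B_\gamma q)_\alpha},\qquad\text{so that}\qquad P_q(\gamma\gamma')=P_q(\gamma)\,P_{B_\gamma q}(\gamma').$$
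This is the law of a Markov chain whose state is a vertex together with a vector $q$. When $\alpha$ and $\beta$ end the rows, $\beta$ loses with probability $q_\beta/(q_\alpha+q_\beta)$, and $q_\beta$ is then replaced by $q_\alpha+q_\beta$.

We write $P:=P_\one$. By (R1), the $\lambda\in\Delta$ whose path begins with $\gamma$ form an open simplex $\Delta_\gamma$. Its normalized Lebesgue measure is $P(\gamma)$, because $\det B_\gamma=1$ and $\{\lambda'\in\R_+^d,\ \langle\lambda',q\rangle<1\}$ has volume $1/(d!\prod q_\alpha)$.

Fix a loop $\gamma_0$ whose matrix has positive entries. Let $K_0$ be the largest entry, and let $K:=K_0^d$. Call $q$ \textit{balanced} if $\max q\leq K_0\min q$. The vector $\one$ is balanced, and so is every vector of $B_{\gamma_0}\R_+^d$ or $B_{\gamma_0}^*\R_+^d$. Rescaling $q$ so that $\one\leq q\leq K_0\one$, we see that
\begin{equation}\label{eqdist}
K^{-1}P(\gamma)\leq P_q(\gamma)\leq KP(\gamma)\qquad\text{for balanced }q.
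\end{equation}

\begin{lem}[Kerckhoff]\label{lemKer}
There is $C$ such that, from any vertex and any $q$, the chain reaches with probability at least $1/C$ a vector with all coordinates in $[M,CM]$, where $M=\max q$.
\end{lem}

\begin{proof}
Call a letter \textit{big} if its coordinate is at least $M$, and \textit{small} otherwise. Suppose that some letter is small and that all coordinates are $O(M)$. It suffices to show that, with probability bounded below, one more letter becomes big while all coordinates remain $O(M)$.

First follow a shortest path to a vertex where a small letter ends a row. This path has bounded length and only big letters play along it, so its probability is bounded below. At its end all coordinates are at most $C'M$, say.

Now run the chain until a small letter becomes big or the coordinate of a big letter exceeds $2dC'M$. This takes a finite time, since the sum of the coordinates tends to infinity. A winner stays at the end of its row, and a small letter which loses to a big one becomes big. Hence a small letter takes part in every step, and a big letter can win only at the last step.

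For a big letter $\beta$, the process $q_\beta\cdot1_{\{\beta\text{ has not won during this run}\}}$ is a martingale. Indeed, when $\beta$ plays against $\alpha$ it passes from $q_\beta$ to $q_\alpha+q_\beta$ with probability $q_\beta/(q_\alpha+q_\beta)$, and to $0$ otherwise. By the maximal inequality, it exceeds $2dC'M$ with probability at most $1/(2d)$. So with probability at least $1/2$ we stop with a new big letter and with all coordinates at most $(2dC'+1)M$.
\end{proof}

A set of \textit{markers} is a finite nonempty set $F$ of loops, all ending with $\gamma_0^3$, none of which is a prefix of another. If $g=1$ we take $F=\{\gamma_0^3\}$. If $g\geq2$ we choose $F$ in Lemma \ref{lemmarkers}.

We cut a path issuing from $\pi$ into \textit{blocks} by making successive attempts to read a marker. An attempt starts at $\pi$ and continues as long as the arrows read form a proper prefix of a marker. If they come to form a marker, the current block ends and the next one begins. Otherwise we wait until the path is at $\pi$, and start a new attempt. Each block is thus uniquely written $UW$, where the loop $U$ consists of the failed attempts and waiting periods, and $W\in F$. Moreover, \textit{$UW'$ is then a block for every $W'\in F$}.

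We denote by $A_1,A_2,\dots$ the matrices of the successive blocks, and put $A^{(n)}:=A_n\cdots A_1$. At the end of a block the vector of the chain is balanced. Given the first $n$ blocks, the following ones are therefore distributed according to $P_q$ for some balanced $q$.

\begin{lem}\label{lemmoment}
There is $\sigma\in(0,1]$ such that, for every balanced $q$, the first block is $P_q$-almost surely completed and $\int\|A_1\|_0^\sigma\,dP_q\leq2$.
\end{lem}

\begin{proof}
At any moment, some path of bounded length completes the current block. By Lemma \ref{lemKer}, there is thus $C\geq 2$ such that, given any past, with probability at least $1/C$ the block is completed while the largest coordinate grows by a factor at most $C$.

Let $M=\max q$. Apply this at the start and at the first times when the largest coordinate exceeds $(2C)^jM$, $j\geq1$. Since one step at most doubles it, we find that with probability at least $1-(1-1/C)^j$ the first block is completed and $\max(A_1q)\leq(2C)^jM$. The entries of $A_1$ are then at most $K_0(2C)^j$, and $\|A_1\|_0=O((2C)^{dj})$ by Cramer's rule. So some positive moment of $\|A_1\|_0$ is bounded uniformly in $q$. By Jensen's inequality, a smaller one is at most $2$.
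\end{proof}

Given $\delta\in(0,1/4]$, we record the sizes of the large blocks by setting
$$r_i:=\lceil\ln\|A_i\|_0\rceil\quad\text{if }\|A_i\|_0\geq\frac1{2\delta},\qquad r_i:=0\quad\text{otherwise}.$$
Given also $\tau>0$, a word of $m$ blocks is called \textit{tame} if $r_1+\dots+r_m\leq\tau m$.

\begin{lem}\label{lemtame}
For every $\tau>0$ there is $\delta\in(0,1/4]$ such that, for all $m$, the first $m$ blocks form a tame word with $P$-probability at least $1-e^{-\sigma\tau m/4}$.
\end{lem}

\begin{proof}
We have $e^{\sigma r_i/2}\leq1+2(2\delta)^{\sigma/2}\|A_i\|_0^\sigma$. By Lemma \ref{lemmoment}, the expectation of $e^{\sigma r_i/2}$ given the earlier blocks is at most $e^{\sigma\tau/4}$ when $\delta$ is small. Apply Markov's inequality to $e^{\sigma(r_1+\dots+r_m)/2}$.
\end{proof}

\section{Weak mixing for interval exchange transformations \& translation flows}

Let $\Delta^\infty$ be the set of $\lambda\in\Delta$ whose path is an infinite concatenation of blocks. For $\lambda\in\Delta^\infty$, the \textit{weak-stable lamination} is
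$$W^s(\lambda):=\{w\in\R^d,\ \dist(A^{(n)}w,\Z^d)\to0\}.$$
We define
$$\mathcal E:=\{(h,\lambda)\in H_+\times\Delta^\infty,\ \R h\cap W^s(\lambda)\not\subset\Z^d\},\qquad\mathcal E_h:=\{\lambda,\ (h,\lambda)\in\mathcal E\}.$$
In this section we deduce Theorems \ref{thA} and \ref{thB} from the following statement, which is proved in Section \ref{secend}.

\begin{theo}\label{thmain}
There is $\chi>0$ such that:
\begin{enumerate}
\item[(a)] $\HD(\Delta\setminus\Delta^\infty)\leq d-1-\chi$;
\item[(b)] if $g\geq2$, then $\HD(\mathcal E_h)\leq d-1-\chi$ for every $h\in H_+$, and $\HD(\mathcal E)\leq2g+d-1-\chi$.
\end{enumerate}
\end{theo}

\subsection{Ergodicity and Veech's criterion}

\begin{lem}[Veech]\label{lemVeech}
Let $\lambda\in\Delta^\infty$. Then $f=f(\lambda,\pi)$ is ergodic. Moreover, if $w\in\R^d$ and a measurable $\phi\colon I\to\C$ of modulus one satisfy
\begin{equation}\label{eqeigen}
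\phi\circ f=e^{2\pi\mathrm iw_\alpha}\phi\quad\text{almost everywhere on each }I_\alpha,
\end{equation}
then $w\in W^s(\lambda)$.
\end{lem}

\begin{proof}
Let $\phi$ and $w$ be as in \eqref{eqeigen}. Write the first $n$ blocks as $\gamma\gamma_0^3$. Let $I',q'$ be the induction interval and the return times after $\gamma\gamma_0$. Let $L,q$ be those after $\gamma\gamma_0^2$, and let $\rho:=|L|$. Since the entries of $B_{\gamma_0}$ are positive integers, (R1) gives
$$L\subset I'_\la,\qquad q'_\la\geq c_1\max q,\qquad|L_\alpha|\geq c_1\rho\quad\text{for all }\alpha,$$
with $c_1>0$ independent of $n$. Also $\rho\min q\leq1\leq\rho\max q$, so $\rho\to0$ as $n\to\infty$.

For $0\leq j<q'_\la$, the maps $f^j$ translate $L$ onto disjoint intervals and multiply $\phi$ by constants of modulus one. Therefore
$$\frac{q'_\la}{\rho}\iint_{L\times L}|\phi(x)-\phi(y)|\,dx\,dy\leq\frac1\rho\iint_{|x-y|\leq\rho}|\phi(x)-\phi(y)|\,dx\,dy.$$
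The right-hand side tends to $0$, by continuity of translations in $L^1$. Hence there are constants $z_n$ such that $(\max q)\int_L|\phi-z_n|\to0$.

If $w=0$, then $\int_I|\phi-z_n|=\sum_\alpha q_\alpha\int_{L_\alpha}|\phi-z_n|\to0$, so $\phi$ is constant. This proves ergodicity. In general, the first-return map to $L$ multiplies $\phi$ on $L_\alpha$ by $e^{2\pi\mathrm iw'_\alpha}$, where $w':=B_{\gamma\gamma_0^2}w$. So
$$|e^{2\pi\mathrm iw'_\alpha}-1|\,|L_\alpha|\leq2\int_L|\phi-z_n|=o(\rho).$$
Thus $\dist(w',\Z^d)\to0$, and the same holds for $A^{(n)}w=B_{\gamma_0}w'$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
By Theorem \ref{thmain}(a), it is enough to consider $\lambda\in\Delta^\infty$. If the ergodic map $f(\lambda,\pi)$ is not weakly mixing, it has an eigenfunction of modulus one with eigenvalue $e^{2\pi\mathrm it}$, $t\notin\Z$. By Lemma \ref{lemVeech}, $t\one\in W^s(\lambda)$.

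As Veech observed, this forces $\one\in H$. Otherwise (R4) gives $b\in\Upsilon(\pi)$ with $\langle\one,b\rangle=\pm1$, and $b=(A^{(n)})^*b_n$ with $b_n$ in the finite set $\Upsilon(\pi)\subset\Z^d$. Then $\pm t=\langle A^{(n)}t\one,b_n\rangle$ is arbitrarily close to $\Z$, which is absurd.

Since $\pi$ is not a rotation, Lemma \ref{lemgenus} now gives $g\geq2$. We have $\lambda\in\mathcal E_\one$, and Theorem \ref{thmain}(b) applies.\qed

\subsection{Proof of Theorem \ref{thB}}
The pairs $(h,\lambda)$ with $\lambda\notin\Delta^\infty$ form a set of dimension at most $2g+d-1-\chi$. Those for which $h$ is proportional to an integer vector form a set of dimension at most $d<2g+d-1$. Consider any other pair. Its flow is ergodic, because $f$ is. If it is not weakly mixing, it has an eigenfunction of modulus one and frequency $t\neq0$. At height $y$ above $x\in I$, this function has the form $e^{2\pi\mathrm ity}\phi(x)$, and $\phi$ satisfies \eqref{eqeigen} with $w=th\notin\Z^d$. So $(h,\lambda)\in\mathcal E$ by Lemma \ref{lemVeech}, and Theorem \ref{thmain}(b) applies.\qed

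\section{Exclusion of the weak-stable lamination}

In this section $g\geq2$. For a loop $W$, we write $\wh W$ and $\|W\|$ for the exterior square and the norm of $B_W|_H$.

\subsection{Choice of the markers}
Put $K_1:=2K^4$ and $\eta:=(4K_1)^{-3}$. These constants depend only on $\gamma_0$. Given $\varepsilon>0$, we say that a nonzero bivector $x$ is \textit{aligned} with a unit bivector $u$ if $x/|x|$ is within $\varepsilon/2$ of $u$ or $-u$.

\begin{lem}\label{lemmarkers}
There are $\varepsilon>0$, a set of markers $F$, and for each $W\in F$ a unit bivector $u_W$ and a unit linear form $\xi_W$ on $\ext H$, with the following properties.
\begin{enumerate}
\item[(M1)] $P_q(\gamma W\gamma')\leq K_1P_q(\gamma W'\gamma')$ for all $W,W'\in F$, all $q\in\R_+^d$ and all loops $\gamma,\gamma'$.
\item[(M2)] For each decomposable $x$, at most $\eta\,\#F$ markers satisfy $|\xi_W(x)|<\varepsilon|x|$. For each $G\in\Sp(H)$, at most $\eta(\#F)^2$ pairs of markers satisfy $|\xi_{W'}(\wh Gu_W)|<\varepsilon\|\wh G\|$.
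\item[(M3)] If $y\neq0$ and $|\xi_W(y)|\geq\frac\varepsilon2|y|$, then $\wh Wy$ is aligned with $u_W$ and
$$|\wh Wy|\geq\frac{2e}{\varepsilon c_0}\,\|W\|\,|\xi_W(y)|.$$
\end{enumerate}
\end{lem}

\begin{proof}
Take $\vartheta_k$ and $E$ from Lemma \ref{lemrank}. As $E|_H$ has rank two, its exterior square is $x\mapsto\xi(x)u$, with $u$ and $\xi$ nonzero and decomposable. Apply Lemmas \ref{lemdense} and \ref{lemgeneral} to $u$, $\xi$ and $\eta/2$. We get loops $\nu_1,\dots,\nu_s$, acting on $H$ by $G_1,\dots,G_s$. There will be one marker for each pair $(a,b)\in\{1,\dots,s\}^2$, namely
$$W:=\gamma_0w,\qquad w:=\nu_a\,\vartheta_k\,\nu_b\,\gamma_0^3,$$
where $k=k(a,b)$ is chosen below. Let $\xi_W$ and $u_W$ be the normalizations of $\xi\circ\wh G_a\wh\gamma_0$ and $\wh\gamma_0^{\,3}\wh G_bu$. They depend only on $a$ and on $b$ respectively.

By Lemma \ref{lemgeneral}, there is $\varepsilon_1\in(0,1)$ such that each of the inequalities $|\xi_W(x)|\geq\varepsilon_1|x|$ and $|\wh Gu_W|\geq\varepsilon_1\|\wh G\|$ fails for a proportion at most $\eta/2$ of the pairs $(a,b)$. Since $\wh Gu_W$ is decomposable, (M2) holds with $\varepsilon:=\varepsilon_1^2$, provided that the $s^2$ markers are distinct. This $\varepsilon$ does not depend on the integers $k(a,b)$.

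As $k\to\infty$, we have $\|W\|=O(k)$, while $k^{-2}\wh W$ tends to a nonzero multiple of $y\mapsto\xi_W(y)u_W$. So (M3) holds once all $k(a,b)$ are large.

Finally, $1/P(w)=\prod_\alpha(B_w\one)_\alpha$ is a non-constant polynomial in $k$. Taking $p>0$ small, we can therefore choose the $k(a,b)$, as large as we wish, so that the $s^2$ numbers $P(w)$ are distinct and lie in $[p,(1+1/K_0)p)$. The markers are then distinct. None is a prefix of another: since $B_w\one$ is balanced, adding an arrow to $w$ divides $P(w)$ by at least $1+1/K_0$. To check (M1), write
$$P_q(\gamma W\gamma')=P_q(\gamma\gamma_0)\,P_{q'}(w)\,P_{q''}(\gamma'),$$
where $q'$ and $q''$ are balanced. By \eqref{eqdist}, changing the marker changes the second factor by at most $2K^2$ and the third by at most $K^2$.
\end{proof}

\subsection{The drift of lines}\label{ssdrift}
We fix these markers, take $\sigma$ from Lemma \ref{lemmoment}, and put $\kappa_0:=\sigma/10$.

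\begin{prop}\label{propdrift}
For every balanced $q$, every line $J\subset H$ not containing $0$ and every $n\geq0$,
$$P_q\big(\|A^{(i)}J\|\leq1\text{ for }0\leq i\leq n\big)\leq\frac{8e^{-\kappa_0n}}{\|J\|}.$$
\end{prop}

\begin{proof}
We may assume that $\|J\|\leq1$ and $n\geq1$. Write $J=v+\R h$, $h_i:=A^{(i)}h$ and $x_i:=h_i\wedge A^{(i)}v$, so that $\|A^{(i)}J\|=|x_i|/|h_i|$. Let $U_jW_j$ be the $j$-th block, and put $u_j:=u_{W_j}$, $\xi_j:=\xi_{W_j}$. For $0\leq i<j$, let $G_{ij}\in\Sp(H)$ be the action of the loop $U_{i+1}W_{i+1}\cdots W_{j-1}U_j$. Thus $x_j=\wh W_j\wh G_{ij}x_i$.

We go through $j=1,2,\dots$ and maintain a stack of indices, initially empty. At step $j$ we test the inequality
\begin{align*}
|\xi_j(\wh G_{0j}x_0)|&\geq\varepsilon|\wh G_{0j}x_0|&&\text{if the stack is empty,}\\
|\xi_j(\wh G_{ij}u_i)|&\geq\varepsilon\|\wh G_{ij}\|&&\text{if $i$ is on top of the stack.}
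\end{align*}
If it holds, we put $j$ on the stack. If it fails, we discard $j$, and in the second case we also remove $i$ from the stack and discard it.

\smallskip
\noindent\textit{Step 1: few tests fail.} Fix $U_1,\dots,U_m$, and prescribe which of the first $m$ tests fail, say $l$ of them. This determines the stack at every step, and hence the one or two indices discarded at each failure. Apart from the markers with these indices, a failed test involves only the markers inside $G_{0j}$ or $G_{ij}$, and those have all been discarded earlier. Choose the markers in the order in which they are discarded, and the remaining ones last. By (M2), at each failure at most a proportion $\eta$ of the choices is possible. So at most $\eta^l(\#F)^m$ sequences $(W_1,\dots,W_m)$ give the prescribed outcome.

Every sequence in $F^m$ is compatible with $U_1,\dots,U_m$, so by (M1) each has conditional probability at most $(K_1/\#F)^m$. There are $2^m$ outcomes. Hence the probability that at least $m/3$ of the first $m$ tests fail is at most $(2K_1\eta^{1/3})^m=2^{-m}$.

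Let $\ell:=\lceil\sigma n/6\rceil\leq n$. A failure discards at most two indices. So, outside an event of probability at most $2^{1-\ell}$, the stack has more than $m/3$ elements after step $m$, for every $m\geq\ell$. In particular it never empties after step $\ell$. After step $n$ it then consists of indices
$$i_1<\dots<i_p\leq n,\qquad\text{with }i_1\leq\ell\text{ and }p>n/3.$$

\smallskip
\noindent\textit{Step 2: the line drifts along the stack.} The index $i_1$ passed a test of the first kind, so $x_{i_1}$ is aligned with $u_{i_1}$ by (M3). Let $i<j$ be consecutive in the stack, let $G:=G_{ij}$, and suppose that $x_i$ is aligned with $u_i$. Since $j$ passed its test against $i$, the bivector $y:=\wh Gx_i$ satisfies
$$|\xi_j(y)|\geq\frac\varepsilon2\|\wh G\|\,|x_i|\geq\frac\varepsilon2|y|.$$
By (M3) and \eqref{eqsympl}, $x_j=\wh W_jy$ is aligned with $u_j$, and $|x_j|\geq e\,\|W_j\|\,\|G\|\,|x_i|$. On the other hand $|h_j|\leq\|W_j\|\,\|G\|\,|h_i|$. Thus $\|A^{(j)}J\|\geq e\|A^{(i)}J\|$. By induction and \eqref{eqline},
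$$\|A^{(i_p)}J\|\geq e^{n/3-1}\|A^{(i_1)}J\|\geq e^{n/3-1}\|J\|\prod_{i\leq\ell}\|A_i\|_0^{-1}.$$

\smallskip
By Lemma \ref{lemmoment} and Markov's inequality, the right-hand side is at most $1$ with probability at most $2^\ell(e^{n/3-1}\|J\|)^{-\sigma}$. The probability in the statement is therefore at most
$$2^{1-\ell}+2^\ell(e^{n/3-1}\|J\|)^{-\sigma}\leq\frac{(2+2e)\,e^{-\sigma n/10}}{\|J\|},$$
and $2+2e<8$.
\end{proof}

\subsection{Counting the jumps}\label{ssjumps}
Let $J\subset H$ be a line directed by a vector of $H_+$. We say that $J$ \textit{survives} a word of $m$ blocks if it has a point $v_0$ such that
$$|v_0|\leq\delta\qquad\text{and}\qquad\dist(A^{(i)}v_0,\Lambda)\leq\delta\quad\text{for }1\leq i\leq m.$$
The next lemma says that a jump cannot bring a line too close to the origin.

\begin{lem}[Avila--Forni]\label{lemjump}
Let $A$ be the matrix of a loop, $h\in\R_+^d$ and $|v|,|v'|\leq1/4$. If $c:=Av-v'$ belongs to $\Z^d\setminus\{0\}$, then $\|v'+\R Ah\|\geq1/(2\|A\|_0)$.
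\end{lem}

\begin{proof}
Write $v'=tAh+w$ with $w\perp Ah$, so that $|w|=\|v'+\R Ah\|$. We have $|th|\leq|tAh|\leq1/4$. The vector $A^{-1}c=v-th-A^{-1}w$ is integral and nonzero, so $1\leq\frac12+\|A\|_0|w|$.
\end{proof}

\begin{prop}\label{propsurvive}
There is $\tau>0$ such that the following holds for every $\delta\in(0,1/4]$, every $m\geq1$, and every line $J\subset H$ directed by a vector of $H_+$ and not containing $0$:
$$P\big(\text{the first $m$ blocks form a tame word which $J$ survives}\big)\leq\frac{8e^{-\kappa_0m/2}}{\|J\|}.$$
\end{prop}

\begin{proof}
Suppose that $J$ survives a tame word. For $1\leq i\leq m$, choose $v_i\in A^{(i)}v_0+\Lambda$ with $|v_i|\leq\delta$, and put $c_i:=A_iv_{i-1}-v_i\in\Lambda$. Then $|c_i|\leq2\delta\|A_i\|_0$. Hence $c_i=0$ when $r_i=0$, and $|c_i|\leq e^{r_i}$ in all cases. We call $(r_i,c_i)_{i\leq m}$ a \textit{code}. Since $\sum r_i\leq\tau m$, the number of possible codes is at most
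$$\binom{m+\lfloor\tau m\rfloor}{m}e^{3d\tau m}\leq\big(e^{3d+1}(1+1/\tau)\big)^{\tau m}.$$

Now fix a code. For an arbitrary path, define lines in $H$ by $J_0:=J$ and $J_i:=A_iJ_{i-1}-c_i$. The line $J_i$ depends only on the first $i$ blocks. If $J$ survives with this code, then $v_i\in J_i$ for all $i$. Using Lemma \ref{lemjump}, we get
\begin{equation}\label{eqcode}
\|J_i\|\leq1\ \text{ for }0\leq i\leq m,\qquad\|J_i\|\geq\tfrac12e^{-r_i}\ \text{ whenever }c_i\neq0.
\end{equation}
Let $l\leq\tau m$ be the number of indices with $c_i\neq0$. They cut $\{0,\dots,m\}$ into $l+1$ intervals $\{i,\dots,i+n\}$, each starting at $0$ or at such an index, and the numbers $n$ add up to $m-l$. Within each interval the line is simply carried along by the matrices. Apply Proposition \ref{propdrift} to each interval, conditionally on the first $i$ blocks. It shows that \eqref{eqcode} has probability at most
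$$\frac{8}{\|J\|}\,e^{-\kappa_0(m-l)}\prod_{c_i\neq0}16e^{r_i}\leq\frac{8e^{-\kappa_0m}}{\|J\|}\big(16e^{1+\kappa_0}\big)^{\tau m}.$$
Sum over the codes, and choose $\tau$ so small that $\big(16e^{3d+2+\kappa_0}(1+1/\tau)\big)^\tau\leq e^{\kappa_0/2}$.
\end{proof}

\section{End of the proof: the dimension estimates}\label{secend}

We now prove Theorem \ref{thmain}. Take $\tau$ from Proposition \ref{propsurvive} if $g\geq2$, and $\tau=1$ if $g=1$. Then take $\delta$ from Lemma \ref{lemtame}, and set
$$\kappa:=\min\Big(\frac{\sigma}{20},\frac{\sigma\tau}4\Big),\qquad R:=\tau+\ln\frac1{2\delta},\qquad\rho_m:=e^{-(dR+\kappa)m},\qquad\chi:=\frac{\kappa}{dR+\kappa}.$$
Along a tame word $\gamma$ of $m$ blocks we have
\begin{equation}\label{eqtame}
\|A^{(i)}\|\leq e^{Rm},\qquad0\leq i\leq m.
\end{equation}
Hence $P(\gamma)\geq(\sqrt d\,e^{Rm})^{-d}$. The simplices $\Delta_\gamma$ are disjoint, so there are $O(e^{dRm})$ such words. Since $e^{dRm}\rho_m=e^{-\kappa m}=\rho_m^\chi$, Lemma \ref{lemcover} gives the following.
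\begin{itemize}
\item[$(*)$] Remove from $\Delta$ the simplices of some tame words of $m$ blocks. If the remainder has measure $O(e^{-\kappa m})$, then it is covered by $O(\rho_m^{-(d-1-\chi)})$ cubes of side $\rho_m$.
\end{itemize}

\subsection{Non-recurrent parameters: proof of Theorem \ref{thmain}(a)}
Remove all tame words of $m$ blocks. By Lemma \ref{lemtame}, $(*)$ applies. For $m\geq n$, the remainder contains every $\lambda$ whose path, finite or not, has fewer than $n$ complete blocks. These $\lambda$ thus form a set of dimension at most $d-1-\chi$. Take the union over $n$.\qed

\subsection{Eigenvalues: proof of Theorem \ref{thmain}(b)}
Let $Q\subset H_+$ be either a point or a closed ball of $H$, and let $s=0$ or $s=2g$ accordingly. Let $k\in\Lambda\setminus\R Q$. Define $S(Q,k)$ as the set of $(h,\lambda)\in Q\times\Delta^\infty$ for which some $t\in\R$ satisfies
$$|th-k|\leq\delta/2\qquad\text{and}\qquad\dist(A^{(i)}th,\Lambda)\leq\delta/2\quad\text{for all }i\geq1.$$
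We claim that
\begin{equation}\label{eqS}
\HD(S(Q,k))\leq s+d-1-\chi.
\end{equation}
By compactness of $Q$, the numbers $t$ which occur are bounded, and $\|\R h'-k\|$ is bounded below for $h'\in Q$. Cover $Q$ by $O(\rho_m^{-s})$ balls of radius $\rho_m$ centered in $Q$. For each center $h'$, let $Y_m(h')$ be what remains of $\Delta$ after removing the tame words of $m$ blocks which $\R h'-k$ does not survive. By Lemma \ref{lemtame} and Proposition \ref{propsurvive}, $(*)$ applies to $Y_m(h')$, uniformly in $h'$.

Let $(h,\lambda)\in S(Q,k)$ and $|h-h'|\leq\rho_m$. If the first $m$ blocks of $\lambda$ form a tame word, \eqref{eqtame} gives $|A^{(i)}t(h-h')|=O(e^{Rm}\rho_m)$ for $0\leq i\leq m$. For large $m$ this is less than $\delta/2$, so $\R h'-k$ survives, with $v_0=th'-k$. Whether the word is tame or not, we get $\lambda\in Y_m(h')$. Thus $S(Q,k)$ is covered by $O(\rho_m^{-(s+d-1-\chi)})$ cubes of side $\rho_m$, which proves \eqref{eqS}.

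Now let $(h,\lambda)\in\mathcal E$, and take $t$ with $th\in W^s(\lambda)\setminus\Z^d$. Put $h_n:=A^{(n)}h$, and write $th_n=k_n+v_n$ with $k_n\in\Z^d$ and $v_n\to0$. The subspace $H$ is rational, so it is at positive distance from $\Z^d\setminus H$. Hence $k_n\in\Lambda$ and $|v_n|\leq\delta/2$ for all large $n$.

There are arbitrarily large $n$ with $k_n\notin\R h_n$. Otherwise, for large $n$ we could write $v_n=t_nh_n$, and Lemma \ref{lemjump} would force $v_n=A_nv_{n-1}$. Then $t_n$ would be eventually constant, and this constant would be $0$ because $|h_n|\geq|h|$ and $v_n\to0$. This would give $th_n\in\Z^d$, and so $th\in\Z^d$.

Fix such a large $n$, and let $\lambda_n\in\Delta^\infty$ be the normalization of $((A^{(n)})^*)^{-1}\lambda$. Its blocks are those of $\lambda$ after the $n$-th. Then $(h_n,\lambda_n)\in S(Q,k_n)$, where we may take for $Q$ either the point $h_n$ or a small ball from a fixed countable family. The map $(h,\lambda)\mapsto(h_n,\lambda_n)$ is a diffeomorphism onto its image, determined by the first $n$ blocks, and there are countably many choices for these blocks and for $k_n$.

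Consequently $\{h\}\times\mathcal E_h$ is covered by countably many smooth images of sets $S(Q,k)$ with $s=0$, and $\mathcal E$ by countably many with $s=2g$. Both estimates follow from \eqref{eqS}.\qed

\begin{thebibliography}{AAEKMU}

\bibitem[AMS]{AMS} Abels H., Margulis G. A., Soifer G. A.; \textit{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem[AAEKMU]{AAEKMU} Al-Saqban H., Apisa P., Erchenko A., Khalil O., Mirzadeh S., Uyanik C.; \textit{Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff dimension}, arXiv:1711.10542.

\bibitem[ACF]{ACF} Arana-Herrera F., Chaika J., Forni G.; \textit{Weak mixing in rational billiards}, arXiv:2410.11117.

\bibitem[AAFHS]{AAFHS} Artigiani M., Avila A., Ferenczi S., Hubert P., Skripchenko A.; \textit{Typical weak mixing and exceptional spectral properties for interval translation mappings}, arXiv:2603.19401.

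\bibitem[AD]{AD} Avila A., Delecroix V.; \textit{Weak mixing directions in non-arithmetic Veech surfaces}, J. Amer. Math. Soc. \textbf{29} (2016), 1167--1208.

\bibitem[AF]{AF} Avila A., Forni G.; \textit{Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. \textbf{165} (2007), 637--664.

\bibitem[AFS]{AFS} Avila A., Forni G., Safaee P.; \textit{Quantitative weak mixing for interval exchange transformations}, arXiv:2105.10547.

\bibitem[AGY]{AGY} Avila A., Gou\"ezel S., Yoccoz J.-C.; \textit{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES \textbf{104} (2006), 143--211.

\bibitem[AL]{AL} Avila A., Leguil M.; \textit{Weak mixing properties of interval exchange transformations \& translation flows}, arXiv:1605.03048.

\bibitem[AMY]{AMY} Avila A., Matheus C., Yoccoz J.-C.; \textit{Zorich conjecture for hyperelliptic Rauzy--Veech groups}, arXiv:1606.01227.

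\bibitem[AV]{AV} Avila A., Viana M.; \textit{Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. \textbf{198} (2007), 1--56.

\bibitem[BMSS]{BMSS} Boulanger A., Mathieu P., Sert C., Sisto A.; \textit{Large deviations for random walks on Gromov-hyperbolic spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem[BS]{BS} Bufetov A. I., Solomyak B.; \textit{H\"older regularity for the spectrum of translation flows}, arXiv:1908.09347.

\bibitem[D]{D} Deligne P.; \textit{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[F]{F} Forni G.; \textit{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002), 1--103.

\bibitem[FH]{FH} Fulton W., Harris J.; \textit{Representation theory. A first course}, Graduate Texts in Math. \textbf{129}, Springer, 1991.

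\bibitem[G]{G} Gou\"ezel S.; \textit{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, arXiv:2102.01408.

\bibitem[GR]{GR} Guti\'errez-Romo R.; \textit{Classification of Rauzy--Veech groups: proof of the Zorich conjecture}, arXiv:1706.04923.

\bibitem[Ka]{Ka} Katok A. B.; \textit{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. \textbf{35} (1980), 301--310.

\bibitem[KS]{KS} Katok A. B., Stepin A. M.; \textit{Approximations in ergodic theory}, Uspehi Mat. Nauk \textbf{22} (1967), no. 5, 81--106.

\bibitem[Ke]{Ke} Kerckhoff S. P.; \textit{Simplicial systems for interval exchange maps and measured foliations}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 257--271.

\bibitem[MMY]{MMY} Marmi S., Moussa P., Yoccoz J.-C.; \textit{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. \textbf{18} (2005), 823--872.

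\bibitem[Ma]{Ma} Masur H.; \textit{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem[P]{P} P\'eneau A.; \textit{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2408.11474.

\bibitem[R]{R} Rauzy G.; \textit{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\bibitem[S]{S} Solomyak B.; \textit{A note on spectral properties of random $S$-adic systems}, with an appendix by P. Hubert and C. Matheus, arXiv:2403.08884.

\bibitem[V1]{V1} Veech W. A.; \textit{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem[V2]{V2} Veech W. A.; \textit{The metric theory of interval exchange transformations. I. Generic spectral properties}, Amer. J. Math. \textbf{106} (1984), 1331--1359.

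\bibitem[Via]{Via} Viana M.; \textit{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. \textbf{19} (2006), 7--100.

\end{thebibliography}
\end{document}
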